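\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kg}{\mathcal{K}_g}
\newcommand{\hg}{\mathfrak{h}_g}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Cup products on the Johnson kernel]{A single abelian cycle and the cup products on the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakasai determined the kernel of the cup product on the classes in the first rational cohomology of the Johnson kernel which come from the second Johnson homomorphism. We give a short proof of his theorem that can be checked by hand. It rests on one abelian cycle, one bracket formula, and the coefficients of two cyclic words.
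\end{abstract}

\maketitle

\section{Introduction}

Consider the mapping class group of a closed oriented surface $\Sigma_g$ of genus $g$. The Dehn twists along separating curves generate a normal subgroup $\Kg$, the \emph{Johnson kernel}. Over $\Q$, the second Johnson homomorphism $\tau_g(2)$ maps $\Kg$ to the irreducible representation $[2^2]$ of $Sp(2g,\Q)$. Dualizing and multiplying, we get a map
\[\cup:\wedge^2[2^2]\longrightarrow H^2(\Kg;\Q).\]
The purpose of this paper is to give a simpler proof of the following result of Sakasai \cite{sakasai}.

\begin{mainthm}
Let $g\ge4$. Then
\[\Ker\cup=[42]+[31^3]+[31]+[2^3]+[2],\]
and this module is isomorphic to the rational image of the fourth Johnson homomorphism $\tau_g(4)$.
\end{mainthm}

The proof in \cite{sakasai} first settles the case of a surface with boundary, where the exterior square has twenty irreducible summands. Their list is confirmed by Weyl's character formula. Each summand is then detected by contracting explicit tensors of degree six or eight, with the help of a computer program. Two more computations are needed to descend to the closed surface.

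We stay on the closed surface, and we use three observations in place of these computations. First, the possible summands of $\wedge^2[2^2]$ can be listed by counting chords between two trees (Section \ref{sec:square}). Second, certain coefficients of cyclic words are unaffected by the surface relation and by inner derivations. Two of them detect $[31]$ and $[2]$ in the image of the Lie bracket (Section \ref{sec:lower}). Third, the whole kernel of the bracket is generated by the abelian cycle of two twists of genus one. This comes down to the fact that two $g\times g$ matrices, whose shape is forced by symmetry, do not commute (Section \ref{sec:upper}).

The framework, in which brackets bound $\Ker\cup$ from below and abelian cycles bound it from above, is Sakasai's. He adapted it from Hain's work \cite{hain} on the Torelli group, of which Putman \cite{putman} has given a recent exposition. Cutting an edge of a tree, as we do for $[42]$, $[31^3]$ and $[2^3]$, is a familiar device, and instances of it appear in \cite{sakasai}. Our count of chords is a form of the Newell--Littlewood rule \cite{littlewood}. The passage from trees to cyclic words goes back to Kontsevich \cite{kontsevich}; see Kawazumi--Kuno \cite{kk} for its use on surfaces. The image of $\tau_g(4)$, which matters only for the last clause of the theorem, was found by Morita \cite{morita99} and is quoted in \cite{sakasai}. Morita--Sakasai--Suzuki \cite{mss} later studied the brackets in degrees four to six by computer, for large $g$.

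\section{Preliminaries}

From now on $g\ge4$, all vector spaces are over $\Q$, and $Sp=Sp(2g,\Q)$.

\subsection{Trees and Johnson's homomorphisms}\label{sec:trees}

Put $H=H_1(\Sigma_g;\Q)$, with intersection form $\mu$ and standard basis $a_1,b_1,\dots,a_g,b_g$, so that $\mu(a_k,b_l)=\delta_{kl}$. Let $A$ be the span of the $a_k$. We let $(e_i,e^i)$ run through the $2g$ pairs $(a_k,b_k)$ and $(b_k,-a_k)$. Then
\begin{equation}\label{dual}
\mu(e_i,e^j)=\delta_{ij},\qquad \sum_i\mu(e_i,x)e^i=x=\sum_i\mu(x,e^i)e_i\quad(x\in H).
\end{equation}
Let $\LL=\bigoplus_k\LL(k)$ be the free Lie algebra on $H$, viewed inside the tensor algebra. Put
\[\omega_k=[a_k,b_k],\qquad \omega=\sum_k\omega_k=\sum_ie_i\otimes e^i,\qquad \LL_g=\LL/(\omega).\]

For a vector space $U$, let $\TT_k(U)$ be the space of unitrivalent trees with $k+2$ leaves labeled by $U$, modulo AS, IHX and multilinearity. Two Lie elements $u,v$, joined at their roots, give a tree $(u,v)$. We have $(u,v)=(v,u)$ and $([u,v],w)=(u,[v,w])$, and the IHX relation gives
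\begin{equation}\label{ihx}
([x,p],[y,q])-([x,q],[y,p])=([x,y],[p,q]).
\end{equation}
If a leaf $\ell$ of a tree $T$ has label $x_\ell$, we write $T=(x_\ell,T_\ell)$, where the Lie element $T_\ell$ is the rest of the tree rooted at $\ell$. The bracket of trees labeled by $H$ is
\begin{equation}\label{bracket}
[T,T']=\sum_{\ell,\ell'}\mu(x_\ell,x_{\ell'})\,(T_\ell,T'_{\ell'}).
\end{equation}
The map $\eta(T)=\sum_\ell x_\ell\otimes T_\ell$ identifies $\TT_k(H)$ with the kernel of the bracket $H\otimes\LL(k+1)\to\LL(k+2)$, and similarly for any $U$; see \cite{gl,levine}.

The rational target $\hg(k)$ of the $k$-th Johnson homomorphism $\tau_g(k)$ is a subspace of
\begin{equation}\label{target}
\bigl(H\otimes\LL_g(k+1)\bigr)\Big/\Bigl\{\sum_ie_i\otimes[e^i,z]\ \Big|\ z\in\LL_g(k)\Bigr\},
\end{equation}
and $\eta$ induces a homomorphism of graded Lie algebras $\TT(H)\to\hg$. We denote a tree and its image in $\hg$ by the same symbol, and put
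\[V=\hg(2),\qquad Q(x,y)=([x,y],[x,y]),\qquad R_k=Q(a_k,b_k)=(\omega_k,\omega_k).\]
We use the following standard facts \cite{morita89,morita93,hain}. Overall sign conventions will not matter.

\begin{itemize}
\item[(J1)] The homomorphisms $\tau_g(k)$ are equivariant under the mapping class group. The domain of $\tau_g(4)$ contains $[\Kg,\Kg]$, and for $\varphi,\psi\in\Kg$ we have
$\tau_g(4)([\varphi,\psi])=[\tau_g(2)(\varphi),\tau_g(2)(\psi)]$.
\item[(J2)] The module $V$ equals $\TT_2(H)/(\omega,\LL(2))$. It is isomorphic to $[2^2]$, with highest weight vector $Q(a_1,a_2)$.
\item[(J3)] The twist along the boundary of the $k$-th handle is sent by $\tau_g(2)$ to $\pm\frac12R_k$.
\end{itemize}

\subsection{Facts from representation theory}

We write $[\lambda]$ for the irreducible $Sp$-module with Young diagram $\lambda$, and $\Sch_\lambda$ for the Schur functor. Each $[\lambda]$ is self-dual. We regard $GL(A)$ as a subgroup of $Sp$ in the usual way. We recall two facts from Weyl's construction \cite[\S17.3]{fh}.

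\begin{itemize}
\item[(W1)] The $Sp$-module $H^{\otimes n}$ is generated by the subspaces $A^{\otimes(n-2k)}\otimes\omega^{\otimes k}$ and their images under permutations of the factors. Its summands have at most $n$ boxes.
\item[(W2)] Let $D$ be a $GL(A)$-submodule of an $Sp$-module, spanned by equivariant images of such tensors. If $D\cong\bigoplus m_\lambda\Sch_\lambda A$, then $D$ generates an $Sp$-module $\bigoplus m_\lambda[\lambda]$. Indeed, a highest weight vector in $D$ for $GL(A)$ is also one for $Sp$.
\end{itemize}

We also use these classical decompositions of polynomial functors:
\begin{equation}\label{gl}
\begin{gathered}
\TT_2=\Sch_{2^2},\qquad \wedge^2\Sch_2=\Sch_{31},\qquad \wedge^2\Sch_{1^2}=\Sch_{21^2},\\
\TT_4=\Sch_{42}+\Sch_{31^3}+\Sch_{2^3},\qquad \Sym^2\Sch_{21}=\TT_4+\Sch_{321}.
\end{gathered}
\end{equation}
(The formula for $\TT_4$ follows from Pieri's rule and Thrall's tables \cite{thrall} for $\LL(5)$ and $\LL(6)$. To check the last one, note that $\LL(5)$ is spanned by right-normed brackets, so $\TT_4$ is spanned by the trees $(u,v)$ with $u,v$ of degree three. Thus $\Sym^2\Sch_{21}$ maps onto $\TT_4$. The multilinear part of the kernel has dimension $40-24=16$. The remaining summands of $\Sch_{21}\otimes\Sch_{21}$ are $\Sch_{41^2}$, $\Sch_{3^2}$, $\Sch_{2^21^2}$ and $2\Sch_{321}$, with multilinear dimensions $10,5,9,16,16$. So the kernel is $\Sch_{321}$.)

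\section{The exterior square of the second Johnson image}\label{sec:square}

Let $I\subset\wedge^2V$ be the image of $H_2(\Kg;\Q)$ under $\tau_g(2)_*$. The map $\cup$ is the transpose of $\tau_g(2)_*$, so
\begin{equation}\label{ann}
\Ker\cup=(\wedge^2V/I)^*.
\end{equation}
Let $\beta:\wedge^2V\to\hg(4)$ be the bracket, and let $Z\subset\wedge^2V$ be the $Sp$-submodule generated by $R_1\wedge R_2$.

\begin{lem}\label{sandwich}
We have $Z\subset I\subset\Ker\beta$.
\end{lem}

\begin{proof}
Write $\tau=\tau_g(2)$. Classes in $H_2(\Kg;\Z)$ are represented by maps of closed surfaces, that is, by relations $\prod_j[\varphi_j,\psi_j]=1$ in $\Kg$. The image of such a class is $\sum_j\tau(\varphi_j)\wedge\tau(\psi_j)$. Applying $\tau_g(4)$ to the relation shows that $\beta$ kills this image.

The twists around the first two handles commute, so $R_1\wedge R_2\in I$ by (J3). Finally, $I$ is invariant under $Sp(2g,\Z)$, and hence under $Sp$ by Zariski density.
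\end{proof}

Let $W\subset\wedge^2V$ be the submodule generated by the image of $\wedge^2\TT_2(A)$. It is nonzero, and by (W2) all its summands have eight boxes. We will not need to decompose it.

\begin{lem}\label{list}
The quotient $\wedge^2V/W$ is isomorphic to a submodule of
\[[42]+[31^3]+[2^3]+[321]+[31]+[21^2]+[2].\]
\end{lem}

\begin{proof}
To join two leaves by a \emph{chord} means to label them by $e_i$ and $e^i$ and to sum over $i$. Let $D_k\subset\wedge^2V$ be spanned by the products $T\wedge T'$ which have $k$ chords and whose other labels lie in $A$. Since $\wedge^2V$ is a quotient of $H^{\otimes8}$, it is generated by $D_0,\dots,D_4$, by (W1). The space $D_0$ generates $W$.

By \eqref{ihx}, a tree containing both ends of a chord lies in $(\omega,\LL(2))$, so it vanishes in $V$. Hence we may assume that every chord runs from $T$ to $T'$.

Let $E_k$ be the space of trees with four leaves, of which $k$ are numbered $1,\dots,k$ and the others are labeled by $A$. It is the part of $\Sch_{2^2}(A\oplus\Q^k)$ of degree one in each basis vector of $\Q^k$. Therefore
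\[E_k=\bigoplus_{|\zeta|=k}\Sch_{2^2/\zeta}A\otimes X_\zeta,\]
where $X_\zeta$ is the irreducible $\mathfrak S_k$-module of shape $\zeta$. Joining equally numbered leaves by chords maps $E_k\otimes E_k$ onto $D_k$. This map is invariant under simultaneous renumbering. Since $\omega$ is skew, exchanging the two factors multiplies it by $(-1)^{k+1}$.

The coinvariants $(X_\zeta\otimes X_{\zeta'})_{\mathfrak S_k}$ vanish for $\zeta\ne\zeta'$. For $\zeta=\zeta'$ they form a line on which the exchange acts trivially. So $D_k$ is a quotient of the sum over $|\zeta|=k$ of the symmetric squares ($k$ odd) or exterior squares ($k$ even) of the $\Sch_{2^2/\zeta}A$. For $k=1,2,3,4$ these sums are
\[\Sym^2\Sch_{21}A,\qquad \wedge^2\Sch_2A+\wedge^2\Sch_{1^2}A,\qquad \Sym^2A,\qquad \wedge^2\Q=0.\]
Now apply \eqref{gl} and (W2).
\end{proof}

\section{Computation of the kernel}

\subsection{Statement}

\begin{thm}\label{main}
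Let $g\ge4$. Then
\[\Ker\cup=[42]+[31^3]+[31]+[2^3]+[2],\]
and this module is isomorphic to the rational image of $\tau_g(4)$.
\end{thm}

We first find these five summands in $\Img\beta$, and then show that $Z$ contains everything else allowed by Lemma \ref{list}.

\subsection{The lower bound: brackets}\label{sec:lower}

We begin by constructing linear forms on $\hg(4)$. A \emph{cyclic word} is a word in the letters $a_k,b_k$, taken up to rotation. Call it \emph{admissible} if no $a_k$ is cyclically adjacent to the letter $b_k$ with the same index. An admissible cyclic word has coefficient zero in every element of the two-sided ideal generated by $\omega$.

Let $w$ be admissible of length six, and send $x\otimes u\in H\otimes\LL(5)$ to the coefficient of $w$ in $\frac16xu$. Up to rotation, $\sum_ie_i[e^i,z]$ equals $2\omega z$. So this form descends to the quotient \eqref{target} and gives a linear form $\phi_w$ on $\hg(4)$. Up to rotation we also have $uv=vu$ and $[u,u']v=u[u',v]$, so the six leaves of a tree contribute equally. Thus
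\[\phi_w\bigl((u,v)\bigr)=\text{the coefficient of the cyclic word $w$ in $uv$.}\]

\begin{lem}\label{lower}
The image of $\beta$ contains $[42]+[31^3]+[2^3]+[31]+[2]$.
\end{lem}

\begin{proof}
\emph{The summands $[42]$, $[31^3]$, $[2^3]$.} The space $\TT_4(A)$ is spanned by the trees $(u,v)$, where $u,v$ are Lie monomials of degree three in $a_1,\dots,a_g$. As $g\ge4$, some $a_k$ does not occur in $u$, and then
\[(u,v)=[(a_k,u),(b_k,v)].\]
Moreover $\TT_4(A)$ injects into $\hg(4)$, because setting all $b_k=0$ kills the relations in \eqref{target} and leaves $\eta(\TT_4(A))$ unchanged. By \eqref{gl} and (W2), these three summands lie in $\Img\beta$.

\medskip
\noindent\emph{A bracket formula.} For $p,q,r\in H$ put
\begin{equation}\label{brace}
\begin{split}
\{p,q;r\}&=[p,[q,r]]+[q,[p,r]]\\
&=pqr+qpr+rpq+rqp-2prq-2qrp.
\end{split}
\end{equation}
Thus the coefficient is $-2$ when $r$ is in the middle and $1$ otherwise. In particular,
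\begin{equation}\label{cyc}
\{p,r;q\}+\{q,r;p\}=-\{p,q;r\}.
\end{equation}
The element
\[S(x,x';p,q)=(p,\{x,x';q\})=-([x,p],[x',q])-([x',p],[x,q])\]
is symmetric in $x,x'$, in $p,q$, and under exchange of the two pairs. Hence rooting it at $p,q,x,x'$ gives $\{x,x';q\}$, $\{x,x';p\}$, $\{p,q;x'\}$, $\{p,q;x\}$ respectively.

Define an equivariant map $\sigma:\wedge^2\Sym^2H\to\wedge^2V$ by
\[\sigma(xx'\wedge yy')=\sum_{i,j}S(x,x';e_i,e_j)\wedge S(y,y';e^i,e^j),\]
and put
\[C=\sum_j(\{x,x';e_j\},\{y,y';e^j\}),\qquad N(x,y)=\sum_{i,j}(\{e_i,e_j;x\},\{e^i,e^j;y\}).\]
We claim that
\begin{equation}\label{key}
\begin{split}
\beta\sigma(xx'\wedge yy')=(4g-2)C&+\mu(x,y)N(x',y')+\mu(x,y')N(x',y)\\
&+\mu(x',y)N(x,y')+\mu(x',y')N(x,y).
\end{split}
\end{equation}
To see this, sort the terms of \eqref{bracket} using \eqref{dual}.
\begin{itemize}
\item Pairing $e_i$ with $e^i$, or $e_j$ with $e^j$, gives $2gC$ each time.
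\item Pairing $e_i$ with $e^j$, or $e_j$ with $e^i$, gives $C$ each time.
\item Pairing $e_i$ with $y$ and with $y'$ gives
\[\sum_j\bigl(\{x,x';e_j\},\ \{y,e^j;y'\}+\{y',e^j;y\}\bigr),\]
which is $-C$ by \eqref{cyc}. The same holds for $e_j$, and for each of $e^i,e^j$ paired with $x$ and $x'$. The total is $-4C$.
\item Pairing $x$ or $x'$ with $y$ or $y'$ gives the four terms involving $N$.
\end{itemize}
This proves \eqref{key}.

\medskip
\noindent\emph{The summand $[31]$.} The vector $a_1^2\wedge a_2^2$ lies in $\wedge^2\Sym^2A=\Sch_{31}A$, so it generates a copy of $[31]$. By \eqref{key}, its image under $\beta\sigma$ is
\[(4g-2)\sum_j(\{a_1,a_1;e_j\},\{a_2,a_2;e^j\}).\]
Take the admissible word $w=a_1a_3a_1a_2b_3a_2$. The first factor contains $a_1$ twice, so it must supply $a_1a_3a_1$, and the second must supply $a_2b_3a_2$. Both coefficients are $-4$. Hence $\phi_w$ takes the value $16(4g-2)\ne0$.

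\medskip
\noindent\emph{The summand $[2]$.} The vector $\sum_ia_1e_i\wedge a_1e^i$ is the image of $a_1^2$ under an equivariant map from $\Sym^2H=[2]$. By \eqref{key} and \eqref{dual}, its image under $\beta\sigma$ is
\[(4g-2)\sum_{i,j}(\{a_1,e_i;e_j\},\{a_1,e^i;e^j\})+(2g+2)N(a_1,a_1).\]
Take the admissible word $w=a_1a_2a_3b_2b_3a_1$. In every term both factors contain $a_1$, so they must supply $a_1a_2a_3$ and $b_2b_3a_1$, in either order. This leaves the four choices
\[(e_i,e_j)=(a_2,a_3),\ (a_3,a_2),\ (b_2,b_3),\ (b_3,b_2),\]
and in each of them the signs of $e^i$ and $e^j$ cancel. In the first sum, exactly one of $e_j,e^j$ is a middle letter, so each choice contributes $-2$ by \eqref{brace}. In $N(a_1,a_1)$, the letter $a_1$ is never in the middle, so each choice contributes $1$. Hence $\phi_w$ takes the value
\[-8(4g-2)+4(2g+2)=-24(g-1)\ne0.\qedhere\]
\end{proof}

\subsection{The upper bound: one abelian cycle}\label{sec:upper}

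\begin{lem}\label{upper}
The module $Z$ contains $W+[321]+[21^2]$.
\end{lem}

\begin{proof}
\emph{The submodule $W$.} Let $H'$ be the span of $a_1,b_1,a_2,b_2$. Then
\begin{equation}\label{orth}
Q(x,y)\wedge Q(x',y')\in Z\qquad\text{for all }x,y\in H',\ x',y'\in(H')^\perp.
\end{equation}
Indeed, if $\mu(x,y)$ and $\mu(x',y')$ are nonzero, this element is a multiple of an $Sp$-translate of $R_1\wedge R_2$. The general case follows by Zariski density.

In particular $Q(a_1,a_2)\wedge Q(a_3,a_4)\in Z$. Applying $GL(A)$ and density again, we get $Q(x,y)\wedge Q(x',y')\in Z$ for all $x,y,x',y'\in A$. The $Q(x,y)$ span the irreducible module $\TT_2(A)$, so $W\subset Z$. By Lemmas \ref{sandwich}, \ref{list} and \ref{lower},
\begin{equation}\label{two}
Z/W\ \text{ is isomorphic to a submodule of }\ [321]+[21^2].
\end{equation}

\medskip
\noindent\emph{The matrices $M_k$.} Let $B$ be a nondegenerate invariant symmetric form on $V$. We also write $B$ for the induced form on $\wedge^2V$. Submodules with no isomorphic summands are orthogonal, and so are weight vectors whose weights are not opposite. Define symmetric $g\times g$ matrices $M_1,\dots,M_g$ by
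\[(M_k)_{lm}=B\bigl(R_k,(\omega_l,\omega_m)\bigr).\]
Their rows sum to zero, because $(\omega_l,\omega)=0$ in $V$.

Let $P$ be the orthogonal projection of $\Q^g$ onto the hyperplane of vectors with sum zero, and let $n_k$ be the $k$-th column of $P$. For $k\ne l$ the vectors $n_k,n_l$ are linearly independent and $n_k^Tn_l=-1/g$. The matrix $M_k$ commutes with the permutations fixing $k$. Under these, the hyperplane is the sum of the line $\Q n_k$ and a nontrivial absolutely irreducible module. By Schur's lemma,
\[M_k=sP+t\,n_kn_k^T.\]
The scalars $s,t$ do not depend on $k$, since we may permute the handles.

We claim that $t\ne0$. Consider the subspace of $V$ fixed by $SL(2,\Q)^g$, with one factor for each handle. By the invariant theory of $SL(2)$, it is spanned by trees whose leaves are labeled in pairs by two tensors $\omega_l$ and $\omega_m$. By \eqref{ihx}, such a tree is a multiple of $(\omega_l,\omega_m)$. This fixed subspace contains $R_1-R_2$, and $B$ is nondegenerate on it by complete reducibility. So $t=0$ would give $M_1=M_2$, then $R_1=R_2$, and finally $Z=0$. This contradicts $W\subset Z$.

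\medskip
\noindent\emph{The summand $[21^2]$.} The elements
\[\xi_{kl}=\sum_{i,j}(\omega_k,[e_i,e_j])\wedge(\omega_l,[e^i,e^j])\]
lie in an equivariant image of $H^{\otimes4}$. Since $R_1$ and $R_2$ have weight zero, only the terms with $[e_i,e_j]=[e^i,e^j]=\pm\omega_m$ pair nontrivially with $R_1\wedge R_2$. Hence
\[B(R_1\wedge R_2,\xi_{kl})=2(M_1M_2-M_2M_1)_{kl}=-\frac{2t^2}{g}\,(n_1n_2^T-n_2n_1^T)_{kl},\]
which is nonzero for some $k,l$. So $Z$ has a summand with at most four boxes. By \eqref{two}, it is $[21^2]$.

\medskip
\noindent\emph{The summand $[321]$.} By \eqref{orth}, $Z$ contains $z=Q(a_1,a_2)\wedge R_3$. The elements
\[\xi_m=\sum_i([[b_1,b_2],b_1],e_i)\wedge([\omega_m,b_2],e^i)\]
lie in an equivariant image of $H^{\otimes6}$, so they are orthogonal to $W$. Their first factor never has weight zero, and it has weight opposite to that of $Q(a_1,a_2)$ only for $(e_i,e^i)=(b_2,-a_2)$. That term is $Q(b_1,b_2)\wedge(\omega_m,\omega_2)$, so
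\[B(z,\xi_m)=B\bigl(Q(a_1,a_2),Q(b_1,b_2)\bigr)\,(M_3)_{m2}.\]
The first factor on the right pairs a highest with a lowest weight vector of $V$, and is therefore nonzero. The second column of $M_3$ is $sn_2-\frac tgn_3\ne0$. It follows that $z\notin W$.

The weight $(2,2,0,\dots,0)$ of $z$ does not occur in $[21^2]\subset\wedge^3H\otimes H$. By \eqref{two}, $Z$ must contain $[321]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $F=[42]+[31^3]+[31]+[2^3]+[2]$. Lemma \ref{sandwich} gives surjections
\[\wedge^2V/Z\longrightarrow\wedge^2V/I\longrightarrow\Img\beta.\]
The first module embeds in $F$ by Lemmas \ref{list} and \ref{upper}, and the last contains $F$ by Lemma \ref{lower}. Hence all three are isomorphic to $F$, and $Z=I=\Ker\beta$. By \eqref{ann} and self-duality, $\Ker\cup\cong F$. This determines $\Ker\cup$ as a subspace, since by Lemma \ref{list} each summand of $F$ occurs only once in $\wedge^2V$.

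The last clause is the comparison with Morita's result \cite{morita99} that the rational image of $\tau_g(4)$ is isomorphic to $F$; see also the appendix.
\end{proof}

\section{Appendix: the image of the fourth Johnson homomorphism}

Morita's result is taken as known in \cite{sakasai}, and we did not use it to compute $\Ker\cup$. Since it is often stated only for large $g$, we derive it here for every $g\ge4$.

Let $\m_{g,1}\subset\TT_4(H)$, $\m_{g,*}\subset H\otimes\LL_g(5)$ and $\m_g\subset\hg(4)$ be the rational images of the fourth Johnson homomorphisms for the bordered, pointed and closed surfaces. We use three published results, valid for $g\ge3$.
\begin{itemize}
\item The natural maps $\m_{g,1}\to\m_{g,*}\to\m_g$ are onto, because the rational Johnson images are generated in degree one (Hain \cite{hain}).
\item The kernel of the second map contains $\LL_g(4)$ (Asada--Kaneko \cite{ak}).
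\item The trace, which contracts the first two factors of $\eta(T)\in H^{\otimes6}$ and then passes to cyclic words, vanishes on $\m_{g,1}$ (Enomoto--Satoh \cite{es}).
\end{itemize}

By Littlewood's restriction rule \cite[\S25.3]{fh}, for $g\ge4$ we have
\begin{align*}
\TT_4(H)&=F+[31]+2[21^2]+2[2],\\
\LL(4)&=\Sch_{31}H+\Sch_{21^2}H=[31]+[21^2]+2[2]+[1^2].
\end{align*}
The trace of $(a_4,[a_1,[a_1,[a_2,[a_3,b_4]]]])$ is $a_1a_1a_3a_2-a_1a_1a_2a_3$, a highest weight vector of type $[21^2]$. So one copy of $[21^2]$ is missing from $\m_{g,1}$. The tree $([a_1,\omega],[a_1,\omega])$ is nonzero in $\TT_4(H)$, since the cyclic word $a_1a_1a_2b_2a_3b_3$ has coefficient $-2$ in $[a_1,\omega]^2$. It generates a copy of $[2]$ which dies in $H\otimes\LL_g(5)$. Therefore $\m_{g,*}$ embeds in $F+[31]+[21^2]+[2]$.

The kernel of $\LL(4)\to\LL_g(4)$ is $[H,[H,\omega]]$, a quotient of $H\otimes H$. So $\LL_g(4)$ contains $[31]+[21^2]+[2]$, and $\m_g$ embeds in $F$. On the other hand, $\m_g$ contains $\Img\beta\cong F$ by (J1), since the image of $\tau_g(2)$ spans $V$. Hence $\m_g=\Img\beta\cong F$.

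\end{document}
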